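\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage{xspace}
\usepackage{enumitem}
\setlist[enumerate,1]{label=\textup{(\alph*)}, ref=\textup{(\alph*)}}

\DeclareMathOperator{\dist}{dist}
\newcommand{\eps}{\varepsilon}
\newcommand{\CWO}{\textit{CWO}\xspace}
\newcommand{\CWOB}{\textit{CWO}-$B$\xspace}
\newcommand{\CO}{\textup{(\textit{co})}\xspace}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bo}{\mathbf{0}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Property CWO by nearest points]{A nearest point proof of
property \textit{CWO} for spaces of vector-valued continuous functions}
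\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46B04, 46B20, 46E40}
\keywords{Convex combinations of relatively weakly open sets, stable
convex set, scattered space, nearest point}

\begin{document}

\begin{abstract}
  Let $K$ be a scattered locally compact Hausdorff space and $X$ a
  finite dimensional Banach space. Abrahamsen, Becerra Guerrero,
  Haller, Lima, and P\~oldvere proved that $C_0(K,X)$ always has
  property \CWOB, and that it has property \CWO when $X$ has property
  \CO. We give a short proof of both statements. In place of gluing
  local decompositions, we write down one pointwise formula for a
  weakly continuous right inverse of the convex combination map. For
  property \CWO, the formula picks the Euclidean nearest decomposition
  at each point of $K$. No extension theorem, selection theorem, or
  cut-off function appears in this argument.
\end{abstract}
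\maketitle

\section{Introduction}\label{sec:intro}

Banach spaces in this note may be real or complex. We write $B_X$ for
the closed unit ball of a Banach space $X$. If $K$ is a locally compact
Hausdorff space, then $C_0(K,X)$ is the space of continuous functions
from $K$ to $X$ that vanish at infinity, with the supremum norm. Recall
that $K$ is \emph{scattered} when each of its non-empty subspaces has an
isolated point.

Ghoussoub, Godefroy, Maurey, and Schachermayer
\cite[Remark~IV.5]{GGMS} noticed that, in the positive face of the unit
ball of $L_1[0,1]$, forming convex combinations preserves relative weak
openness. Abrahamsen and Lima \cite{AL} showed that convex combinations
of slices of $B_{C(K)}$ are relatively weakly open for scattered compact
$K$, and Haller, Kuuseok, and P\~oldvere \cite{HKP} showed that
scatteredness is necessary. The following properties were then
introduced by Abrahamsen, Becerra Guerrero, Haller, Lima, and P\~oldvere
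\cite{ABHLP}.

\begin{defn}
  A Banach space $X$ has
  \begin{enumerate}
  \item \emph{property \CWO} if each finite convex combination $C$ of
    relatively weakly open subsets of $B_X$ is relatively weakly open
    in $B_X$;
  \item \emph{property \CWOB} if each such $C$ is a relative weak
    neighbourhood in $B_X$ of each of its points of norm less than one.
  \end{enumerate}
\end{defn}

Haller \cite{H} has recently shown that property \CWO can be tested on
slices alone; we shall not need this.

The main theorem of \cite{ABHLP} concerns scattered $K$ and finite
dimensional $X$. It says that $C_0(K,X)$ has property \CWOB, and has
property \CWO if $X$ satisfies a geometric condition called \CO.
L\'opez-P\'erez and Medina \cite[Theorem~3.5 and Proposition~3.7]{LM}
used Michael's selection theorem to show that \CO is equivalent to norm
openness of the midpoint map of $B_X$, and to extend the second assertion
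to all Banach spaces $X$ having both \CO and \CWO.

The proofs in \cite{ABHLP} and \cite{LM} have the same plan. Given
$x=\sum_j\lambda_jx_j$, one approximates functionals so as to control the
neighbourhoods of the $x_j$ by a finite set $T\subset K$. For each $u$
close to $x$ on $T$, one chooses disjoint neighbourhoods of the points of
$T$, depending on $u$, and decomposes $u$ on them by local continuous
selections. Finally, these decompositions are glued to the trivial one by
Urysohn's lemma, preceded in \cite{ABHLP} by Tietze's theorem.

Our purpose is to prove the main theorem of \cite{ABHLP} without these
steps. For property \CWO, they are replaced by one rule:
\begin{quote}
  \emph{at every $t\in K$, among all decompositions of $u(t)$ in $B_X$,
  take the one nearest to $(x_1(t),\dotsc,x_n(t))$ in a Euclidean norm.}
\end{quote}
The nearest point depends continuously on $u(t)$ and the $x_j(t)$
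jointly. This one fact shows that the resulting functions are continuous,
that they vanish at infinity, and that they depend continuously on $u$
for the pointwise topology, which on the unit ball is the weak topology.
For $u=x$ the rule returns $x_1,\dotsc,x_n$, and the theorem follows. For
property \CWOB, an explicit formula takes the place of the nearest point.
In both cases we get more than openness, namely a weakly continuous
decomposition of the whole unit ball. We do not treat the infinite
dimensional spaces $X$ allowed in \cite{LM}.

The ingredients are classical. Continuity of nearest points in a
continuously moving convex set is a case of Berge's maximum theorem
\cite[Chapter~17]{AB} and underlies the minimal selection of
\cite[Chapter~1]{AC}. Akemann, Shell, and Weaver \cite{ASW} used
minimization to construct continuous sections of linear maps on compact
convex sets. That measures on scattered spaces are atomic is due to Rudin
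\cite{R}; see also Knowles \cite{K}. Our formula for property \CWOB is
that of \cite[Proposition~2.3]{ABHLP}, with a constant replaced by a
function. What we add is the use of the given decomposition as a second
variable, which makes localization in $K$ unnecessary. We prove
everything we need, starting from the scalar Riesz representation
theorem.

Section~\ref{sec:main} contains the complete proof of the main theorem.
The next two sections are supplements. Section~\ref{sec:points} recovers
the pointwise refinement \cite[Theorem~2.4]{ABHLP}, and
Section~\ref{sec:sums} the theorem on $c_0$-sums
\cite[Theorem~5.2]{ABHLP}.

By \emph{weights} we mean numbers $\lambda_1,\dotsc,\lambda_n>0$ with sum
one. Once weights are fixed, we write, for any Banach space $X$,
\[
  m\colon B_X^n\to B_X,\qquad
  m(\bb)=\sum_{j=1}^n\lambda_jb_j,\quad \bb=(b_1,\dotsc,b_n).
\]
Thus $m^{-1}(a)$ is the set of decompositions of $a$ in $B_X$. It is
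closed and convex, and it contains $(a,\dotsc,a)$. Since
$\sum_j\lambda_jU_j=m(U_1\times\dotsb\times U_n)$, property \CWO means
that, for all weights, $m$ is open for the relative weak topologies.

\section{A pointwise formula showing that $C_0(K,X)$ has property
  \textit{CWO}}\label{sec:main}

We begin with the hypothesis used in \cite{ABHLP}.

\begin{defn}[{\cite[Definition~2.1]{ABHLP}}]\label{def:co}
  A point $c\in B_X$ has \emph{property \CO} if, for all weights, all
  $\bb\in m^{-1}(c)$, and all $\eps>0$, there are a $\delta>0$ and a
  continuous map $v\colon\{a\in B_X:\|a-c\|<\delta\}\to B_X^n$ with
  \[
    m(v(a))=a\quad\text{and}\quad\|v_j(a)-b_j\|<\eps
    \qquad\text{for all $a$ and $j$.}
  \]
  If all points of $B_X$ have property \CO, then $X$ is said to have it.
\end{defn}

In particular, if $X$ has property \CO, then $m$ carries norm
neighbourhoods of any $\bb$ to norm neighbourhoods of $m(\bb)$. So, in
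finite dimensions, \CO implies \CWO. This is all that we use of \CO in
the present section.

The maps in the next definition turn a decomposition $\bb$ of one point
into a decomposition of another point $a$, and leave $\bb$ alone when
there is nothing to correct.

\begin{defn}
  Fix weights, and let $L\subset B_X^n$. A \emph{corrector on $L$} is a
  continuous map $F\colon B_X\times L\to B_X^n$ such that
  \begin{equation}\label{eq:corrector}
    m\bigl(F(a,\bb)\bigr)=a
    \quad\text{and}\quad
    F\bigl(m(\bb),\bb\bigr)=\bb
    \qquad(a\in B_X,\ \bb\in L).
  \end{equation}
\end{defn}

\begin{prop}\label{prop:correctors}
  Let $X$ be a finite dimensional Banach space, and fix weights.
  \begin{enumerate}
  \item\label{item:interior}
    There is a corrector on $\{\bb\in B_X^n:\|m(\bb)\|<1\}$.
  \item\label{item:nearest}
    If $X$ has property \CWO, then there is a corrector on $B_X^n$.
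  \end{enumerate}
\end{prop}

\begin{proof}
  \ref{item:interior}. Writing $c=m(\bb)$, put
  \[
    F_j(a,\bb)=(1-r)b_j+rc+(a-c),
    \qquad\text{where }
    r=\min\Bigl\{1,\frac{\|a-c\|}{1-\|c\|}\Bigr\}.
  \]
  The map $F=(F_1,\dotsc,F_n)$ is continuous and satisfies
  \eqref{eq:corrector}. Its values lie in $B_X^n$: if $r=1$, then
  $F_j(a,\bb)=a$, and otherwise
  \[
    \|F_j(a,\bb)\|\le(1-r)+r\|c\|+r(1-\|c\|)=1.
  \]

  \ref{item:nearest}. Fix a Euclidean norm $|\cdot|$ on $X^n$, and let
  $F(a,\bb)$ be the unique point nearest to $\bb$ in the non-empty
  compact convex set $m^{-1}(a)$. Then \eqref{eq:corrector} holds. As
  $B_X^n$ is compact, $F$ is continuous provided its graph is closed.
  So let $(a^k,\bb^k)\to(a,\bb)$ and $F(a^k,\bb^k)\to\bp$, and put
  $\bq=F(a,\bb)$. Since $m$ is open and $a^k\to m(\bq)$, we have
  $\dist(\bq,m^{-1}(a^k))\to0$. Passing to the limit in
  \[
    |\bb^k-F(a^k,\bb^k)|\le|\bb^k-\bq|+\dist\bigl(\bq,m^{-1}(a^k)\bigr)
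  \]
  gives $|\bb-\bp|\le|\bb-\bq|$. But $m(\bp)=a$, so $\bp=\bq$ by
  uniqueness.
\end{proof}

A corrector acts on functions pointwise, with the following result.

\begin{thm}\label{thm:section}
  Let $Z=C_0(K,X)$, where $K$ is a scattered locally compact Hausdorff
  space and $X$ is finite dimensional. Fix weights, let
  $\bx=(x_1,\dotsc,x_n)\in B_Z^n$, and put $x=m(\bx)$. Suppose that $F$
  is a corrector on a set containing $\bo$ and all the values $\bx(t)$,
  $t\in K$. Then
  \begin{equation}\label{eq:S}
    S(u)(t)=F\bigl(u(t),\bx(t)\bigr)\qquad(u\in B_Z,\ t\in K)
  \end{equation}
  defines a weak-to-weak continuous map $S\colon B_Z\to B_Z^n$ with
  $m(S(u))=u$ for all $u$ and $S(x)=\bx$.

  Consequently, if $U_j\ni x_j$ are relatively weakly open subsets of
  $B_Z$, then $\sum_j\lambda_jU_j$ is a relative weak neighbourhood of
  $x$ in $B_Z$.
\end{thm}

We postpone the verification and first deduce the main theorem,
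\cite[Theorem~2.5]{ABHLP}. That \CWO can replace \CO in its second part
is due to \cite{LM}.

\begin{thm}\label{thm:main}
  For every scattered locally compact Hausdorff space $K$ and every
  finite dimensional Banach space $X$, the following hold.
  \begin{enumerate}
  \item\label{item:mainB}
    The space $C_0(K,X)$ has property \CWOB.
  \item\label{item:mainCWO}
    If $X$ has property \CO, or just property \CWO, then $C_0(K,X)$ has
    property \CWO.
  \end{enumerate}
\end{thm}

\begin{proof}
  Let $x=\sum_j\lambda_jx_j$, where each $x_j$ lies in a relatively
  weakly open subset $U_j$ of the unit ball. If $\|x\|<1$, then
  $\|m(\bx(t))\|=\|x(t)\|<1$ for all $t$, so Theorem~\ref{thm:section}
  applies with the corrector of
  Proposition~\ref{prop:correctors}\ref{item:interior}. If $X$ has
  property \CWO, it applies to any $x$ with the corrector of
  Proposition~\ref{prop:correctors}\ref{item:nearest}.
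\end{proof}

Scatteredness enters only through a well-known consequence of Rudin's
theorem, whose proof we include.

\begin{lem}\label{lem:pointwise}
  For $Z$ as in Theorem~\ref{thm:section}, the relative weak topology of
  $B_Z$ is the topology of pointwise convergence on $K$.
\end{lem}

\begin{proof}
  Evaluations are weak-to-norm continuous because $\dim X<\infty$.
  Conversely, taking coordinates in $X$ and using the Riesz
  representation theorem, we see that each element of $Z^*$ is a finite
  sum of functionals $f(u)=\int x^*(u(t))\,d\mu(t)$, with $x^*\in X^*$
  and $\mu$ a scalar regular Borel measure of finite variation. The
  regular measure $\nu=\mu-\sum_t\mu(\{t\})\delta_t$ vanishes on
  singletons, so the support of $|\nu|$ has no isolated point. As $K$ is
  scattered, this support is empty, that is, $\nu=0$. Hence
  $f(u)=\sum_t\mu(\{t\})\,x^*(u(t))$. The series converges uniformly on
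  $B_Z$, so $f$ is continuous on $B_Z$ for the pointwise topology.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:section}]
  For $u\in B_Z$, the function $S(u)\colon K\to B_X^n$ is a composition
  of continuous maps. It vanishes at infinity, because $u$ and $\bx$ do
  and $F$ is continuous with $F(0,\bo)=F(m(\bo),\bo)=\bo$. Thus
  $S(u)\in B_Z^n$. For fixed $t$, the value $S(u)(t)$ is a continuous
  function of $u(t)$, so $S$ is weak-to-weak continuous by
  Lemma~\ref{lem:pointwise}. The identities \eqref{eq:corrector} give
  $m(S(u))=u$ and $S(x)=\bx$. Therefore
  \[
    x\in S^{-1}(U_1\times\dotsb\times U_n)
    \subset\sum_{j=1}^n\lambda_jU_j,
  \]
  and the set in the middle is relatively weakly open in $B_Z$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Points with property \textup{(\textit{co})}}\label{sec:points}

In \cite{ABHLP}, the main theorem is derived from a statement in which
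\CO is assumed only at the values of $x$. We have not needed that
statement, but it too follows from Theorem~\ref{thm:section}.

\begin{rem}\label{rem:co}
  If, for all weights, there is a corrector $F$ on $m^{-1}(c)$, then $c$
  has property \CO: take $v=F(\cdot,\bb)$ near $c$. Thus, for finite
  dimensional $X$, Proposition~\ref{prop:correctors} shows that points of
  norm less than one have \CO, as in \cite[Proposition~2.3]{ABHLP}, and
  that \CWO implies \CO. The latter is the finite dimensional case of
  \cite[Proposition~3.7]{LM}, obtained here without Michael's theorem.
\end{rem}

The continuity of the nearest point map used that $m$ is open everywhere.
Without this assumption, we replace the minimum by an exponentially
weighted average, as in Laplace's method. The cut-off in the first step
below is the device of \cite{ABHLP}, applied on $B_X$ rather than on $K$.

\begin{prop}\label{prop:local}
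  Let $X$ be a finite dimensional Banach space, and fix weights. Then
  there is a corrector on the set $L$ of all $\bb\in B_X^n$ for which
  $m(\bb)$ has property \CO.
\end{prop}

\begin{proof}
  Fix a norm $|\cdot|$ on $X^n$ in which $B_X^n$ has diameter at most
  one. The continuous right inverses $s\colon B_X\to B_X^n$ of $m$ form a
  subset of the separable space $C(B_X,X^n)$, and this subset contains
  $\Delta(a)=(a,\dotsc,a)$. Let $(s_i)_{i\ge1}$ be a dense sequence in
  it. Then
  \begin{equation}\label{eq:dense}
    \inf_i|s_i(m(\bb))-\bb|=0\qquad(\bb\in L).
  \end{equation}
  Indeed, take $v$ and $\delta$ from Definition~\ref{def:co} with
  $c=m(\bb)$, and put $\varphi(a)=\max\{0,1-2\|a-c\|/\delta\}$. The map
  $\varphi v+(1-\varphi)\Delta$, understood as $\Delta$ off the domain of
  $v$, is a continuous right inverse of $m$ that agrees with $v$ at $c$.

  For $(a,\bb)\in B_X\times L$, write $\tau=\|a-m(\bb)\|$. Put
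  $F(a,\bb)=\bb$ if $\tau=0$, and otherwise
  \[
    F(a,\bb)=\frac{\sum_iw_i\,s_i(a)}{\sum_iw_i},
    \qquad\text{where }w_i=2^{-i}e^{-|s_i(a)-\bb|/\tau}.
  \]
  Since $m^{-1}(a)$ is closed and convex, it contains $F(a,\bb)$, so
  \eqref{eq:corrector} holds. By uniform convergence of both series, $F$
  is continuous on the relatively open set where $\tau>0$.

  Now let $\bb^0\in L$ and $\eps>0$. By \eqref{eq:dense}, there is a $k$
  such that $|s_k(a)-\bb|<\eps$ for all $(a,\bb)$ near
  $(m(\bb^0),\bb^0)$. At such a point with $\tau>0$, we have
  $w_k\ge2^{-k}e^{-\eps/\tau}$, while the $w_i$ with
  $|s_i(a)-\bb|\ge2\eps$ have sum at most $e^{-2\eps/\tau}$. Hence
  \[
    |F(a,\bb)-\bb|\le2\eps+2^ke^{-\eps/\tau}.
  \]
  As $(a,\bb)\to(m(\bb^0),\bb^0)$, we have $\tau\to0$. Since $\eps$ was
  arbitrary, it follows that $F(a,\bb)\to\bb^0$, as required.
\end{proof}

\begin{cor}[{\cite[Theorem~2.4]{ABHLP}}]
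  Let $Z$ be as in Theorem~\ref{thm:section}, and suppose that all values
  of $x\in B_Z$ have property \CO. Then any finite convex combination of
  relatively weakly open subsets of $B_Z$ that contains $x$ is a relative
  weak neighbourhood of $x$ in $B_Z$.
\end{cor}

\begin{proof}
  Let $x=m(\bx)$ with $\bx\in B_Z^n$. The set $L$ of
  Proposition~\ref{prop:local} contains all values of $\bx$, and it
  contains $\bo$ by Remark~\ref{rem:co}. Apply Theorem~\ref{thm:section}.
\end{proof}

\section{The spaces $c_0(X_k)$}\label{sec:sums}

The nearest point rule also works when the range space changes from one
coordinate to the next.

\begin{thm}[{cf.\ \cite[Theorem~5.2]{ABHLP}}]
  The $c_0$-sum $Z$ of a sequence $(X_k)$ of finite dimensional Banach
  spaces with property \CWO has property \CWO.
\end{thm}

\begin{proof}
  Fix weights and $\bx\in B_Z^n$, and put $x=m(\bx)$. Choose a Euclidean
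  norm $|\cdot|_k$ on $X_k$, and let $F^k$ be the nearest point corrector
  for the norm $(\sum_j\lambda_j|b_j|_k^2)^{1/2}$ on $X_k^n$. By
  convexity, all points of $m^{-1}(a)$ are at distance at least
  $|a-m(\bb)|_k$ from $\bb$. Hence $F^k(a,\bb)=(b_j+a-m(\bb))_{j=1}^n$
  whenever this tuple lies in $B_{X_k}^n$.

  For $u\in B_Z$, put $S(u)(k)=F^k(u(k),\bx(k))$. For large $k$ this
  equals $(x_j(k)+u(k)-x(k))_{j=1}^n$, so $S(u)\in B_Z^n$. Since
  $Z^*=\ell_1(X_k^*)$, the weak topology on $B_Z$ is that of
  coordinatewise convergence. Thus $S$ is a weak-to-weak continuous right
  inverse of $m$ with $S(x)=\bx$, and we conclude as in
  Theorem~\ref{thm:section}.
\end{proof}

\section{Questions}

Our proofs yield a property that is formally stronger than \CWO, and we
do not know how far it extends.

\begin{enumerate}
\item Let $Z$ have property \CWO, and let $\bx\in B_Z^n$. Must $m$ have a
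  weak-to-weak continuous right inverse $S\colon B_Z\to B_Z^n$ with
  $S(m(\bx))=\bx$?
\item Is this true at least when $Z^*$ is isometric to $\ell_1(\Gamma)$?
  Such spaces have property \CWO by \cite{LM}.
\end{enumerate}

\end{document}
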